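\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\CF}{\mathscr F}
\newcommand{\A}{\mathsf A}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\scpe}[2]{\langle #1,#2\rangle_{\E}}
\newcommand{\norme}[1]{\|#1\|_{\E}}

\begin{document}
\title{A Short Proof of the Spectral Gap for Kusuoka Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
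{\bf Abstract.}
Johansson, \"Oberg and Pollicott showed that the transfer operator of a
Kusuoka measure has a spectral gap on a Banach space $L^2_\gamma$ of functions
whose martingale differences decay exponentially. We give a short,
self-contained proof of their theorem, under the same hypothesis and for the
whole stated range of $\gamma$. It needs no auxiliary space of matrix-valued
processes, and rests on one inequality for pairs of orthogonal vectors. The
proof also shows that the iterates of the transfer operator converge at the
rate $\gamma^m$, which is optimal.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and problems}
Kusuoka \cite{kusuoka} introduced his measures in the study of Dirichlet forms
on self-similar sets. On a symbolic space, they give a cylinder a mass equal to
the squared norm of a product of matrices. Their $g$-functions can be very
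irregular: for the Sierpi\'nski gasket the discontinuities are dense
\cite{bhs}, so the transfer operator $L$ does not act on H\"older continuous
functions.

Johansson, \"Oberg and Pollicott \cite{jop} found larger spaces $L^2_\gamma$ on
which $L$ does act, and has a spectral gap. Their proof has three stages. They
construct a graded Hilbert space of limits of matrix-valued processes, they
prove a spectral gap for a second transfer operator acting on such processes,
and they return to functions through a projection, whose continuity is the
main difficulty. We know of no other proof of this theorem.

The mixing properties of the measure are by now easier to reach. Morris
\cite{morris} studied Kusuoka measures as matrix equilibrium states, and
Piraino \cite{piraino} deduced exponential decay of correlations for H\"older
functions from finite dimensional Perron--Frobenius theory. A spectral gap on
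$L^2_\gamma$ requires more, namely control of the regularity of the functions
$L^mf$. Our aim is to obtain this control by equally elementary means.

\subsection{Summary of the main results}
Let $f^{(n)}$ denote the $n$th martingale difference of $f\in L^2(\nu)$ along
the cylinders, and let $\|f\|_\gamma=\sum_n\gamma^{-n}\|f^{(n)}\|$. For every
$\gamma<1$ above the threshold $\theta_2$ of \cite[Theorem~1]{jop}, we prove
that
$$
\Big\|L^mf-\int f\,d\nu\Big\|_\gamma\le C\gamma^m\|f\|_\gamma .
$$

For a Bernoulli measure this is immediate, because $L^m$ lowers the level of a
martingale difference by exactly $m$. For a Kusuoka measure there is some
leakage to higher levels, and we show that it decays geometrically. The reason
is that, by irreducibility, the matrices cannot keep two orthogonal vectors
orthogonal. They therefore contract, on average, the squared distance from one
vector to the line spanned by another. The Cauchy--Schwarz inequality bounds
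the leakage by these squared distances.

\subsection{Related results and the structure of the paper}
Section 2 contains the definitions and section 3 the statements. In section 4
we prove three finite dimensional lemmas, and in section 5 we deduce the
theorem.

No result from the papers cited is needed in the proofs, but several ideas are
borrowed. The setting and the operator $\M$ are those of \cite{jop}, and
formulas \eqref{mean} and \eqref{Bbound} below are finite versions of the
representation of $L^m$ used there. That long products of the matrices are
close to rank one is a theme going back to \cite{kusuoka}. For quantum
trajectories it is called purification \cite{mk}, and exponential rates have
been derived from the contraction of areas \cite{bfpp,bagg}. Estimate
\eqref{line} is a variant of this idea, in which the squared height of a
parallelogram replaces its area. In the proof of \eqref{mix}, the reduction to
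orthogonal pairs is Ruskai's matrix version \cite{ruskai} of Dobrushin's
contraction argument. The factorisation of a difference of squares in
Lemma~\ref{variance} is the usual device for comparing with a Hellinger
distance.

\section{The Kusuoka measure}

\subsection{Cylinders and cylinder sets}
Let $S$ be a finite alphabet, $\X=S^{\mathbb Z_+}$, and $T$ the left shift. A
word $\al\in S^n$ also denotes the cylinder of sequences that begin with $\al$,
and these cylinders generate the algebra $\CF_n$. We write $\al\be$ for a
concatenation, and $\be S^r$ for the set of words obtained by appending $r$
symbols to $\be$.

\subsection{Construction of the measure}
Let $H$ be a real Hilbert space of finite dimension $d$. We are given operators
$A_s$, $s\in S$, on $H$, not necessarily invertible, and a symmetric positive
definite operator $\E$ of trace one, such that
\begin{equation}\label{fund}
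\sum_sA_s^*\E A_s=\E,\qquad \sum_sA_sA_s^*=I .
\end{equation}
For $\al=s_1\dots s_n$ put $\A(\al)=A_{s_n}\cdots A_{s_1}$, so that
$\A(\al\be)=\A(\be)\A(\al)$.\footnote{This is the order used in the consistency
check, in Example~2 and in the proofs of \cite{jop}, although the defining
display there lists the factors the other way round. References to \cite{jop}
are to the arXiv version.} For vectors $u,v$ and operators $X,Y$ we write
$$
\E(u,v)=u^*\E v,\quad |u|^2=\E(u,u),\qquad
\scpe XY=\Tr(Y^*\E X),\quad \norme X^2=\scpe XX .
$$
Thus $|u|$ always means the energy norm. Iterating \eqref{fund} gives
\begin{equation}\label{inv}
\sum_{\al\in S^n}\E(\A(\al)u,\A(\al)v)=\E(u,v),\qquad
\sum_{\al\in S^n}\norme{X\A(\al)}^2=\norme X^2 .
\end{equation}
Hence $\nu(\al)=\norme{\A(\al)}^2$ defines a $T$-invariant probability measure
on $\X$, the \emph{Kusuoka measure}.

Let $\D$ be the space of symmetric operators $F$ with $\Tr(\E F)=0$. By
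\eqref{fund}, it is invariant under
$$\M(B)=\sum_sA_sBA_s^* .$$
The \emph{irreducibility condition} of \cite{jop} asks that, for some $k$,
\begin{equation}\label{irred}
c_k:=\inf_{F\in\D,\ \norme F=1}\ \sum_{\al\in S^k}\scpe{\A(\al)F}{\A(\al)}^2>0 .
\end{equation}
For $d\ge2$, the proof of Lemma~\ref{pair} will show that $c_k\le1/2$. We put
$$\theta_2=\inf_k\,(1-c_k)^{1/k}.$$

\subsection{Examples}
\begin{example}[Bernoulli measures]
If $d=1$, then $\nu$ is the Bernoulli measure with weights $A_s^2$. Here
$\D=\{0\}$, condition \eqref{irred} is vacuous, and we set $\theta_2=0$.
\end{example}

\begin{example}[The Sierpi\'nski gasket]
Take $d=2$, $\E=\frac12I$ and
$A_s=15^{-1/2}R^{-s}\operatorname{diag}(3,1)R^s$ for $s=0,1,2$, where $R$
rotates by $2\pi/3$. A unit element $F$ of $\D$ is a reflection, and the three
numbers $\scpe{A_sF}{A_s}$ are $\frac4{15}\cos(\varphi+2\pi i/3)$, $i=0,1,2$,
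for some angle $\varphi$. Hence $c_1=8/75$ and $\theta_2\le67/75$.
\end{example}

\section{Results}

Write $\|\cdot\|$ for the norm of $L^2(\X,\nu)$. The \emph{transfer operator}
$L$ is the adjoint of the isometry $f\mapsto f\circ T$. In particular,
$\|Lf\|\le\|f\|$, $L1=1$ and $\int Lf\,d\nu=\int f\,d\nu$.

Let $f_n$ be the conditional expectation of $f$ given $\CF_n$, and put
$f^{(0)}=f_0$ and $f^{(n)}=f_n-f_{n-1}$ for $n\ge1$. For $0<\gamma<1$, the
Banach space $L^2_\gamma$ consists of the $f\in L^2(\X,\nu)$ with
$$\|f\|_\gamma=\sum_{n\ge0}\gamma^{-n}\|f^{(n)}\|<\infty .$$
The following statement contains Theorem~1 and Corollary~2 of \cite{jop}.

\begin{theorem}\label{main}
Suppose that \eqref{irred} holds and let $\theta_2<\gamma<1$. Then $L$ is a
bounded operator on $L^2_\gamma$, and there is a constant $C$ such that
\begin{equation}\label{gap}
\Big\|L^mf-\int f\,d\nu\Big\|_\gamma\le C\gamma^m\|f\|_\gamma
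\qquad\text{for all } f\in L^2_\gamma,\ m\ge0 .
\end{equation}
In particular, $L$ has a spectral gap on $L^2_\gamma$: the eigenvalue $1$ is
simple, and the rest of the spectrum lies in the disc $|z|\le\gamma$.
\end{theorem}

Since $\|\cdot\|\le\|\cdot\|_\gamma$, duality gives exponential decay of
correlations.

\begin{corollary}
Under the same assumptions, for $f\in L^2_\gamma$ and $\psi\in L^2(\X,\nu)$,
$$
\Big|\int f\,(\psi\circ T^m)\,d\nu-\int f\,d\nu\int\psi\,d\nu\Big|
\le C\gamma^m\|f\|_\gamma\|\psi\| .
$$
\end{corollary}

\begin{remark}
The rate in \eqref{gap} is optimal unless $\nu$ is a point mass. Indeed, let
$f\ne0$ be $\CF_n$-measurable with mean zero. Then $L^m(f\circ T^m)=f$, while
$f\circ T^m$ is $\CF_{n+m}$-measurable, so that
$\|f\circ T^m\|_\gamma\le\gamma^{-n-m}\|f\|/(1-\gamma)$.
\end{remark}

\begin{remark}
The threshold $\theta_2$ is the one stated in \cite[Theorem~1]{jop}. The
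argument in sections 5.1--5.2 of that paper works with the larger number
$(1-c_k)^{1/(2k)}$. Moreover, its formula for the squared norm of a projection
omits the weights $\nu(\be)^{-1}$, and we have not been able to carry out the
localisation step there once they are restored. The proof below avoids this
step and confirms the theorem as stated.
\end{remark}

\section{Three finite dimensional estimates}

Fix $k$ with $c:=c_k>0$, and put $\theta=(1-c)^{1/k}$. If $d=1$, let $\theta$
be any number in $(0,1)$; then Lemma~\ref{pair} is vacuous and
Lemma~\ref{contraction} is trivial. In this section and in subsection 5.1, $C$
denotes constants that depend only on $(A_s)$, $\E$, $k$ and $\theta$. We read
$0/0$ as $0$.

\subsection{Orthogonal vectors do not stay orthogonal}
Let $N(B)$ be the trace norm, that is, the sum of the singular values, of
$\E^{1/2}B\E^{1/2}$. We have $N(uv^*)=|u||v|$. Also $N(B)\le\norme B$, by the
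Cauchy--Schwarz inequality, because $\E^{1/2}B$ and $\E^{1/2}$ have
Hilbert--Schmidt norms $\norme B$ and $1$. Finally, diagonalising
$\E^{1/2}B\E^{1/2}$ shows that every symmetric $B$ can be written as
\begin{equation}\label{diag}
B=\sum_it_iu_iu_i^*\quad\text{with $(u_i)$ $\E$-orthonormal},
\end{equation}
and in any such expression $\sum_it_i=\Tr(\E B)$ and $\sum_i|t_i|=N(B)$.

The next lemma is our only use of \eqref{irred}.

\begin{lemma}\label{pair}
Let $u,v$ be $\E$-orthonormal, and put $y_\al=\E(\A(\al)u,\A(\al)v)$ for
$\al\in S^k$. If $(p_\al)$ is a probability vector with $p_\al>0$ whenever
$y_\al\ne0$, then
$$\sum_{\al\in S^k}\frac{y_\al^2}{p_\al}\ge2c .$$
\end{lemma}

\begin{proof}
Let $F=\frac12(uv^*+vu^*)$, so that $y_\al=\scpe{\A(\al)F}{\A(\al)}$. This
operator has the form \eqref{diag} with vectors $(u\pm v)/\sqrt2$ and
coefficients $\pm\frac12$. Hence $F\in\D$ and $\norme F\ge N(F)=1$. By
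\eqref{inv} we have $\sum y_\al=0$, so $\max|y_\al|\le\frac12\sum|y_\al|$. Now
\eqref{irred} and Cauchy--Schwarz give
\[
c\le\sum_\al y_\al^2\le\frac12\Big(\sum_\al|y_\al|\Big)^2
\le\frac12\sum_\al\frac{y_\al^2}{p_\al}.
\]
Since $\sum|y_\al|\le|u||v|=1$ by \eqref{inv}, this also shows that $c\le1/2$.
\end{proof}

\subsection{Two contractions}
For $v\ne0$ let
$$\delta(u,v)=|u|^2-\frac{\E(u,v)^2}{|v|^2}$$
be the squared distance from $u$ to the line spanned by $v$, and put
$\delta(u,0)=0$. Two choices of $(p_\al)$ in Lemma~\ref{pair} give the two
estimates that we need.

\begin{lemma}\label{contraction}
For all $r\ge0$, $u,v\in H$ and $B\in\D$,
\begin{align}
\sum_{\al\in S^r}\delta(\A(\al)u,\A(\al)v)&\le C\theta^{2r}|u|^2,\label{line}\\
\norme{\M^r(B)}&\le C\theta^r\norme B.\label{mix}
\end{align}
\end{lemma}

\begin{proof}[Proof of the bound \eqref{line}]
We claim that
\begin{equation}\label{step}
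\sum_{\al\in S^k}\delta(\A(\al)u,\A(\al)v)\le(1-2c)\,\delta(u,v).
\end{equation}
Both sides vanish if $u,v$ are linearly dependent. Both are quadratic in $u$,
and neither changes if we rescale $v$ or add a multiple of $v$ to $u$. So we
may take $u,v$ to be $\E$-orthonormal. With $p_\al=|\A(\al)v|^2$, the left side
is then at most $\sum_\al(|\A(\al)u|^2-y_\al^2/p_\al)\le1-2c$, as claimed.

Now write $r=qk+r'$ with $0\le r'<k$. The sum in \eqref{line} over $S^{r'}$ is
at most $|u|^2$, by \eqref{inv}. By \eqref{step}, each further block of $k$
symbols multiplies the sum by at most $1-2c\le\theta^{2k}$.
\end{proof}

\begin{proof}[Proof of the bound \eqref{mix}]
As $\D$ is finite dimensional and $\M$-invariant, it suffices to show that
$N(\M^k(B))\le2(1-c)$ for $B\in\D$ with $N(B)=2$. In \eqref{diag}, the positive
parts $t_i^+$ and the negative parts $t_j^-$ then each sum to one, and
$B=\sum_{i,j}t_i^+t_j^-(u_iu_i^*-u_ju_j^*)$. By convexity we may thus assume
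that $B=uu^*-vv^*$, with $u,v$ $\E$-orthonormal.

For $\al\in S^k$ put $a=\A(\al)u$, $b=\A(\al)v$ and
$p_\al=\frac12(|a|^2+|b|^2)$. The operator $\A(\al)B\A(\al)^*=aa^*-bb^*$ is the
symmetric part of $(a+b)(a-b)^*$, so
$$
N\big(\A(\al)B\A(\al)^*\big)\le|a+b|\,|a-b|=2\sqrt{p_\al^2-y_\al^2}
\le2p_\al-\frac{y_\al^2}{p_\al}.
$$
By Lemma~\ref{pair}, the sum over $\al$ is at most $2-2c$.
\end{proof}

\subsection{The martingale of a symmetric operator}
For a symmetric operator $B$ and a word $\om$, let
$$h_B(\om)=\frac{\scpe{\A(\om)B}{\A(\om)}}{\nu(\om)} .$$
We shall see that the averages of $L^mf$ over long cylinders have this form,
so we need to bound the increments of $h_B$.

\begin{lemma}\label{variance}
For every symmetric $B$, every word $\be$ and every $r\ge0$,
$$
\sum_{\om\in\be S^r}\sum_{s\in S}\nu(\om s)\big(h_B(\om s)-h_B(\om)\big)^2
\le C\theta^{2r}\norme{\A(\be)B}^2 .
$$
\end{lemma}

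\begin{proof}
Choose a basis $e_1,\dots,e_d$, orthonormal for the original scalar product of
$H$, with $Be_i=\lambda_ie_i$. Fix $\om$ with $\nu(\om)>0$, and for $s\in S$
put
$$u_i=\A(\om)e_i,\qquad a_i=|u_i|,\qquad b_i=b_i(s)=|A_su_i| .$$
Then $\nu(\om)=\sum a_i^2$ and $\nu(\om)h_B(\om)=\sum\lambda_ia_i^2$, and the
same holds for $\om s$ with $b_i$ in place of $a_i$. Therefore
$$
\nu(\om)\nu(\om s)\big(h_B(\om s)-h_B(\om)\big)
=\sum_{i,j}\lambda_i(a_jb_i-a_ib_j)(a_jb_i+a_ib_j).
$$
Since $\sum_{i,j}(a_jb_i+a_ib_j)^2\le4\nu(\om)\nu(\om s)$, Cauchy--Schwarz
gives
\begin{equation}\label{cs}
\nu(\om s)\big(h_B(\om s)-h_B(\om)\big)^2
\le\frac4{\nu(\om)}\sum_{i,j}\lambda_i^2(a_jb_i-a_ib_j)^2 .
\end{equation}
By the triangle inequality, $|a_jb_i-a_ib_j|\le|A_s(a_ju_i\pm a_iu_j)|$ for
either sign. Using \eqref{inv}, and then $|\E(u_i,u_j)|\le a_ia_j$, we get
\begin{align*}
\sum_s(a_jb_i-a_ib_j)^2
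&\le\min_\pm|a_ju_i\pm a_iu_j|^2=2a_i^2a_j^2-2a_ia_j|\E(u_i,u_j)|\\
&\le2a_i^2a_j^2-2\E(u_i,u_j)^2=2a_j^2\,\delta(u_i,u_j).
\end{align*}
As $a_j^2\le\nu(\om)$, summing \eqref{cs} over $s$ yields
$$
\sum_s\nu(\om s)\big(h_B(\om s)-h_B(\om)\big)^2
\le8\sum_{i,j}\lambda_i^2\,\delta(\A(\om)e_i,\A(\om)e_j).
$$
This is trivially true also when $\nu(\om)=0$. Sum over $\om\in\be S^r$, and
apply \eqref{line} to each pair $\A(\be)e_i$, $\A(\be)e_j$. The result is at
most
\[
8d\,C\theta^{2r}\sum_i\lambda_i^2|\A(\be)e_i|^2
=8d\,C\theta^{2r}\norme{\A(\be)B}^2 .\qedhere
\]
\end{proof}

\section{Proof of the main result}

\subsection{The image of one martingale difference}

\begin{lemma}\label{leak}
Let $f=f^{(n)}$ with $n\ge1$, and let $m,j\ge0$. Then $(L^mf)^{(j)}=0$ if
$j<n-m$, and otherwise
$$\|(L^mf)^{(j)}\|\le C\theta^{\,j+m-n}\|f\| .$$
\end{lemma}

\begin{proof}
By the definition of $L$, for every word $\om$,
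\begin{equation}\label{dual}
\int_\om L^mf\,d\nu=\sum_{\al\in S^m}\int_{\al\om}f\,d\nu .
\end{equation}
This vanishes if $\om$ is empty or shorter than $n-m$, so $(L^mf)^{(j)}=0$ for
$j=0$ and for $j<n-m$. The case $j=n-m$ follows from $\|L^mf\|\le\|f\|$. It
remains to treat $j>\ell:=\max(n-m,0)$.

For $\al\in S^m$ and $\be\in S^\ell$, the function $f$ has a constant value
$f(\al\be)$ on the cylinder $\al\be$. Define the symmetric operators
$$B_\be=\sum_{\al\in S^m}f(\al\be)\,\A(\al)\A(\al)^* .$$
Since $\nu(\al\om)=\scpe{\A(\om)\A(\al)\A(\al)^*}{\A(\om)}$, formula
\eqref{dual} says that
\begin{equation}\label{mean}
\int_\om L^mf\,d\nu=\nu(\om)\,h_{B_\be}(\om)
\qquad\text{whenever $\om$ begins with $\be$.}
\end{equation}
Lemma~\ref{variance}, with $r=j-\ell-1$, therefore gives
$$
\|(L^mf)^{(j)}\|^2\le C\theta^{2(j-\ell)}\sum_{\be\in S^\ell}\norme{\A(\be)B_\be}^2 ,
$$
and we only have to check that
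\begin{equation}\label{Bbound}
\sum_{\be\in S^\ell}\norme{\A(\be)B_\be}^2\le C\theta^{2(\ell+m-n)}\|f\|^2 .
\end{equation}

For any operator $X$, Cauchy--Schwarz and \eqref{inv} give
$$
\scpe{\A(\be)B_\be}{X}=\sum_{\al\in S^m}f(\al\be)\scpe{\A(\al\be)}{X\A(\al)}
\le\Big(\sum_{\al\in S^m}f(\al\be)^2\nu(\al\be)\Big)^{1/2}\norme X .
$$
Taking $X=\A(\be)B_\be$, we see that the left side of \eqref{Bbound} is at most
$\|f\|^2$. This proves \eqref{Bbound} for $m\le n$, where $\ell+m-n=0$.

If $m>n$, then $\be$ is empty and $B_\be=\M^{m-n}(B)$, where
$B=\sum_{\al\in S^n}f(\al)\A(\al)\A(\al)^*$. The case $m=n$ shows that
$\norme B\le\|f\|$, and $B\in\D$ because $\Tr(\E B)=\int f\,d\nu=0$. So
\eqref{Bbound} follows from \eqref{mix}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Since $\gamma>\theta_2$, we can make the choice at the start of section 4 so
that $\theta<\gamma$. For $f\in L^2_\gamma$ we have
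$L^mf-\int f\,d\nu=\sum_{n\ge1}L^m(f^{(n)})$ in $L^2(\X,\nu)$. By
Lemma~\ref{leak},
$$
\Big\|L^mf-\int f\,d\nu\Big\|_\gamma
\le C\sum_{n\ge1}\|f^{(n)}\|\sum_{j\ge n-m}\gamma^{-j}\theta^{\,j+m-n}
\le\frac{C\gamma^m}{1-\theta/\gamma}\,\|f\|_\gamma .
$$
This is \eqref{gap}, and the case $m=1$ shows that $L$ is bounded on
$L^2_\gamma$. That space is the direct sum of two closed invariant subspaces,
the constants and the functions of mean zero. On the first $L$ is the identity,
and on the second its spectral radius is at most $\gamma$, by \eqref{gap}.
\qed

\end{document}
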